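\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\L{{\mathbb L}}
\def\EE{{\mathcal E}}
\def\one{{\mathbf 1}}
\def\phi{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Two-sided deviation bounds]{Two-sided deviation bounds for additive functionals of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $\mu$ symmetric Markov process and $V$ any $\mu$ integrable function. For all $t$ and $R$ we bound
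$$\P_\mu\left(\left|\frac1t\int_0^tV(X_s)\,ds-\int V\,d\mu\right|\ge R\right)$$
from above and from below by one variational quantity built from the Dirichlet form. The constants are universal, and no functional inequality or mixing condition is assumed. The lower bound carries an exponent which can be taken arbitrarily close to $1$, but not equal to $1$. We also determine all the $\L^p$ norms of the functional, $p\ge2$, up to universal constants. The upper estimate for these norms does not need symmetry. Its proof gives explicit bounds for unbounded $V$ under $F$-Sobolev, Poincar\'e and weak Poincar\'e inequalities.
\end{abstract}

\maketitle

\section{\bf Introduction, framework and main results.}\label{intro}

Let $(X_t,(\P_z)_{z\in E})$ be a conservative Markov process with c\`adl\`ag paths in a Polish space $E$, and let $\mu$ be an invariant probability measure. The semi-group $P_t$ is strongly continuous on $\L^2(\mu)$, with generator $(L,D(L))$. Fix $V\in\L^1(\mu)$ with $\int Vd\mu=0$ and put
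$$S_t=\int_0^tV(X_s)\,ds,\qquad A(t,R)=\P_\mu(|S_t|\ge tR).$$
We want to know the size of $A(t,R)$ at finite $t$.

Wu \cite{Wu} proved that the Donsker--Varadhan upper bound is valid at every time. Cattiaux and Guillin \cite[Theorem 2.1]{CG} made this bound explicit under an $F$-Sobolev inequality, provided $\int F^{-1}(\lambda V)d\mu<\infty$ for some $\lambda>0$. This approach was developed in \cite{GLWY} and by Gao, Guillin and Wu \cite{GGW}, who extended the Bernstein inequality of Lezaud \cite{Lez} to unbounded $V$. Bernstein inequalities under weaker hypotheses on a non symmetric generator are due to Huang and Li \cite{HL} and Zhu \cite{Zhu}. These bounds are exponential in $t$. They cannot apply when the true decay is slower, as it already is for $V(y)=y^4-3$ and the Ornstein--Uhlenbeck process.

For slower decay, upper bounds have been obtained from mixing \cite{CG,MPR,Rio}, regeneration \cite{Ad}, a spectral gap \cite{NRR} or drift conditions \cite{AST,DMNS}. Exact logarithmic asymptotics are known for some one dimensional diffusions \cite{BBLZ,Fer}. For independent summands much more is available: moments and tails are known from both sides, for every law, by the theorems of Lata{\l}a \cite{Lat} and of Hitczenko and Montgomery-Smith \cite{HMS}. We prove statements of this kind for Markov processes. We do not know of earlier ones in this generality, apart from the second moment.

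\smallskip
For $g\in\L^2(\mu)$ set $\EE_s(g)=\frac1{2s}\E_\mu(g(X_s)-g(X_0))^2$, $g_\lambda=\lambda(\lambda-L)^{-1}g$ and
$$\EE(g)=\liminf_{\lambda\to\infty}\lambda\langle g-g_\lambda,g\rangle_\mu
=\liminf_{\lambda\to\infty}\int_0^\infty\lambda^2se^{-\lambda s}\,\EE_s(g)\,ds .$$
Then $\EE(g)=-\langle Lg,g\rangle_\mu$ on $D(L)$. If $P_t$ is symmetric, $\EE$ is the Dirichlet form, equal to $+\infty$ off its domain. In that case it is lower semi-continuous on $\L^2(\mu)$ and $\EE_s\uparrow\EE$ as $s\downarrow0$.

For a Borel set $B$ define
\begin{align*}
\Capa_t(B)&=\inf\Big\{\int\phi^2d\mu+t\,\EE(\phi)\ ;\ 0\le\phi\le1,\ \phi=1\text{ on }B\Big\},\\
I_B(R)&=\inf\Big\{\EE(\phi)\ ;\ \phi\text{ bounded},\ \phi=0\text{ on }B,\ \int\phi^2d\mu=1,\ \Big|\int V\phi^2d\mu\Big|\ge R\Big\}.
\end{align*}
Equalities between functions are meant $\mu$ a.e., and $\inf\emptyset=+\infty$. Finally let
$$\Theta(t,R)=\inf_B\Big\{\Capa_t(B)+e^{-tI_B(R)}\Big\}.$$

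\begin{theorem}\label{main}
Assume that $P_t$ is $\mu$ symmetric. Then for all $t>0$, $R>0$ and $a>1$,
\begin{equation}\label{eqmain}
\left(\frac{\Theta(t,16aR)}{200}\right)^{\frac a{a-1}}\ \le\ A(t,R)\ \le\ e\,\Theta(t,R).
\end{equation}
\end{theorem}

The choice $B=\emptyset$ gives back Wu's bound, up to the prefactor. A general $B$ accounts for a second way to deviate, which is to visit a rare set. The main point is the lower bound: for every symmetric process and every $V$, these two mechanisms account for the whole deviation probability. Section \ref{sharp} shows that the exponent cannot be replaced by $1$, for $\Theta$ or for any other quantity which is stable under equivalence of Dirichlet forms.

For moments there is no such loss. For $p\ge2$ put
$$N_p(t)=t\,\sup\Big\{\Big|\int V\,g^{2-2/p}\,d\mu\Big|\ ;\ g\ge0\text{ bounded},\ \int g^2d\mu+\frac tp\,\EE(g)\le1\Big\}.$$

\begin{theorem}\label{moments}
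For all $t>0$ and $p\ge2$ one has $\|S_t\|_{\L^p(\P_\mu)}\le3N_p(t)$. If $P_t$ is $\mu$ symmetric, then
$$10^{-6}\,N_p(t)\ \le\ \|S_t\|_{\L^p(\P_\mu)}\ \le\ 3\,N_p(t).$$
\end{theorem}

For $p=2$, $N_p(t)$ is equivalent to the resolvent norm of Kipnis and Varadhan \cite{KV}. When $p$ and $t$ are large and proportional, the problem defining $N_p(t)$ becomes that of Donsker and Varadhan.

Theorems \ref{main} and \ref{moments} are proved in Sections \ref{sym} and \ref{mom}. In Section \ref{expl} we return to the functional inequalities of \cite{CG}, without symmetry, and remove the condition $\int F^{-1}(\lambda V)d\mu<\infty$.

\smallskip
For $W\in\L^1(\mu)$ the map $s\mapsto W(X_s)$ is continuous in $\L^1(\P_\mu)$. Time integrals are therefore $\L^1$ limits of Riemann sums, and in the symmetric case time reversal applies to them. Until Section \ref{sharp}, the Markov property is only used at stopping times taking finitely many values, so $\mu$ null sets of starting points can be ignored. We shall also use the following consequence of the definition of $\EE$:
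\begin{equation}\label{contr}
\sum_k(\phi_k(y)-\phi_k(z))^2\le(g(y)-g(z))^2\ \text{ for all }y,z\quad\Longrightarrow\quad\sum_k\EE(\phi_k)\le\EE(g).
\end{equation}

\section{\bf Deviation probabilities in the symmetric case.}\label{sym}

In this section $P_t$ is $\mu$ symmetric. For a Borel set $B$ let
$$T_B=\inf\Big\{s\ ;\ \int_0^s\one_B(X_u)du>0\Big\},\qquad \pi_B(z)=\E_z\big[e^{-T_B/t}\big].$$

\subsection{\bf The upper bound.}
The first lemma is classical potential theory (compare \cite{FOT}). We include the proof because our $B$ is only defined up to null sets.

\begin{lemma}\label{cap}
The infimum defining $\Capa_t(B)$ is attained at $\pi_B$, and
$$e^{-1}\,\P_\mu(T_B<t)\le\Capa_t(B)\le(1-e^{-1})^{-1}\,\P_\mu(T_B<t).$$
\end{lemma}

\begin{proof}
The function $v_k=(1-tL+tk\one_B)^{-1}1$ minimises
$$\int(1-v)^2d\mu+t\,\EE(v)+tk\int_Bv^2d\mu .$$
The minimum equals $1-\int v_kd\mu$ and is at most $\Capa_t(B)$. By the Feynman--Kac formula, $1-v_k\uparrow\pi_B$ as $k\to\infty$. Since $tk\int_Bv_k^2d\mu\le1$, we have $\pi_B=1$ on $B$. Lower semi-continuity gives
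$$\Capa_t(B)\le\int\pi_B^2d\mu+t\,\EE(\pi_B)\le\int\pi_Bd\mu\le\Capa_t(B).$$
Hence $\Capa_t(B)=\E_\mu e^{-T_B/t}$. The two bounds follow, because $\P_\mu(jt\le T_B<(j+1)t)\le\P_\mu(T_B<t)$ by stationarity.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
For bounded $W$ let $\Lambda(W)$ be the supremum of $\int Wfd\mu-\EE(\sqrt f)$ over probability densities $f$. This is the top of the spectrum of $L+W$. Hence $\E_\mu\exp\int_0^tW(X_s)ds\le e^{t\Lambda(W)}$, which is Wu's estimate. The map $f\mapsto\EE(\sqrt f)$ is convex and lower semi-continuous on the densities in $\L^1(\mu)$. By the Fenchel--Moreau theorem, $\EE(\sqrt f)=\sup_W\{\int Wfd\mu-\Lambda(W)\}$.

Let $\Gamma=\{S_t\ge tR,\ T_B\ge t\}$ and suppose $\P_\mu(\Gamma)>0$. Define a density $f$ by
$$t\int Wf\,d\mu=\E_\mu\Big[\int_0^tW(X_s)ds\ \Big|\ \Gamma\Big].$$
Then $f\le1/\P_\mu(\Gamma)$, $f=0$ on $B$ and $\int Vfd\mu\ge R$. By Jensen's inequality, $\exp(t\int Wfd\mu)\le e^{t\Lambda(W)}/\P_\mu(\Gamma)$ for all bounded $W$. Thus $\P_\mu(\Gamma)\le e^{-t\EE(\sqrt f)}\le e^{-tI_B(R)}$. The same holds for $-V$, so
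$$A(t,R)\le\P_\mu(T_B<t)+2e^{-tI_B(R)},$$
and Lemma \ref{cap} concludes the proof.
\end{proof}

\subsection{\bf A maximal inequality.}
Write $\osc_t=\sup_{0\le u\le s\le t}|S_s-S_u|$. The next result is the analogue of Montgomery-Smith's inequality for i.i.d.\ sums \cite{MS}. The proof adapts the forward and backward decomposition of Lyons and Zheng \cite{LZ}, with medians in place of expectations.

\begin{proposition}\label{max}
For all $t,x>0$, \ $\P_\mu(\osc_t>8x)\le30\,\P_\mu(|S_t|>x)$.
\end{proposition}

\begin{proof}
Let $\delta=\P_\mu(|S_t|>x)$. Let $m_s(z)$ be the smallest median of $S_s$ under $\P_z$, which is jointly measurable in $(s,z)$. Given a finite set $D\subset[0,t]$, stop at the first $s\in D$ such that $|S_s+m_{t-s}(X_s)|>x$. By the Markov property, $|S_t|>x$ then has conditional probability at least $1/2$. So such an $s$ exists with probability at most $2\delta$, and this extends to countable $D$. By time reversal the same is true for $|S_t-S_s+m_s(X_s)|$.

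Call $b\ge0$ \emph{regular} if $|S_{b+t}-S_b|\le x$ and, for all rational $s\in[b,b+t]$,
\begin{equation}\label{reg}
|S_s-S_b+m_{b+t-s}(X_s)|\le x,\qquad|S_{b+t}-S_s+m_{s-b}(X_s)|\le x .
\end{equation}
By stationarity a given $b$ fails to be regular with probability at most $5\delta$. Call $c\in J=[t,2t)$ \emph{good} if $c-t$ and $c$ are both regular. By Fubini's theorem and Markov's inequality, outside an event of probability at most $30\delta$ the good points have Lebesgue measure greater than $2t/3$. We show that the oscillation $\omega$ of $S$ on $J$ is then at most $8x$. By stationarity this proves the proposition.

Fix rationals $s_1,s_2\in J$. For $c\in J$ let $c_i\in J$ be equal to $2s_i-c$ modulo $t$. The maps $c\mapsto c_i$ preserve Lebesgue measure, so we can choose $c\notin\{s_1,s_2\}$ with $c,c_1,c_2$ all good. Fix $i$. There is $b\in\{c-t,c\}$ with $u:=s_i-b\in(0,t)$, and there is $b'\in\{c_i-t,c_i\}$ with $s_i-b'=t-u$. At $s=s_i$, the first inequality of \eqref{reg} for $b$ and the second one for $b'$ contain the same median $m_{t-u}(X_{s_i})$. Subtracting them gives $|2S_{s_i}-S_b-S_{b'+t}|\le2x$. Also $|S_b-S_c|\le x$ and $|S_{b'+t}-S_{c_i}|\le x$. Therefore
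$$|2S_{s_i}-S_c-S_{c_i}|\le4x,\qquad i=1,2 .$$
It follows that $2|S_{s_1}-S_{s_2}|\le|S_{c_1}-S_{c_2}|+8x\le\omega+8x$. Since $S$ is continuous, the supremum over $s_1,s_2$ yields $2\omega\le\omega+8x$.
\end{proof}

\subsection{\bf The lower bound.}
We now build the set $B$. It consists of the starting points from which a deviation is too likely. Outside it, we use the iteration of Khasminskii \cite{Kh}.

\begin{proposition}\label{key}
For all $t,x,r>0$ there is a Borel set $B$ such that
\begin{equation}\label{key1}
\Capa_t(B)\le190\,e^r\,\P_\mu(|S_t|>x)
\end{equation}
and such that, for every bounded $\phi$ vanishing on $B$,
\begin{equation}\label{key2}
t\,\Big|\int V\phi^2d\mu\Big|\le16x\left[\Big(1+\frac{\log2}r\Big)\int\phi^2d\mu+\frac tr\,\EE(\phi)\right].
\end{equation}
\end{proposition}

\begin{proof}
Put $y=16x$, $\theta=e^{-r}/2$ and $B=\{z\ ;\ \P_z(\osc_t>y)>\theta\}$. Let $D_n=\{jt2^{-n}\ ;\ 0\le j<2^n\}$. Up to a $\P_\mu$ null set,
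\begin{equation}\label{grid}
\{T_B<t\}=\bigcup_n\{X_s\in B\text{ for some }s\in D_n\}.
\end{equation}
One inclusion follows from the convergence of Riemann sums. The other holds because $\varepsilon^{-1}\int_s^{s+\varepsilon}\one_B(X_u)du\to\one_B(X_s)$ in $\L^1$.

Stop at the first $s\in D_n$ with $X_s\in B$, and let $n\to\infty$. With Proposition \ref{max} this gives
$$\theta\,\P_\mu(T_B<t)\le\P_\mu(\osc_{2t}>16x)\le2\,\P_\mu(\osc_t>8x)\le60\,\P_\mu(|S_t|>x).$$
Since $120/(1-e^{-1})<190$, Lemma \ref{cap} gives \eqref{key1}.

Next let $\zeta_0=0$, and let $\zeta_{j+1}$ be the first $s\in D_n$ after $\zeta_j$ such that the oscillation of $S$ on $[\zeta_j,s]$ exceeds $y$, with $\zeta_{j+1}=\infty$ if there is none. By the Markov property and the definition of $B$,
$$\P_z(\zeta_k<\infty,\ X_{\zeta_j}\notin B\text{ for all }j<k)\le\theta^k .$$
If $|S_t|>ky$, then $\zeta_k<\infty$ for all large $n$, by continuity of $S$. By \eqref{grid} and Fatou's lemma, $\P_z(|S_t|>ky,\ T_B\ge t)\le\theta^k$ for $\mu$ almost all $z$. For these $z$,
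\begin{equation}\label{khas}
\E_z\big[e^{r|S_t|/y}\,;\,T_B\ge t\big]\le\sum_{k\ge0}e^{r(k+1)}\theta^k=2e^r .
\end{equation}

Let $\phi$ be bounded and vanish on $B$. We may assume $\int\phi^2d\mu=1$ and $\EE(\phi)<\infty$. For bounded $W$, Jensen's inequality for the spectral measure of $L+W$ gives
$$\exp\Big(t\int W\phi^2d\mu-t\,\EE(\phi)\Big)\le\E_\mu\Big[\phi(X_0)\phi(X_t)\,e^{\int_0^tW(X_s)ds}\Big].$$
Take $W=((\lambda V)\wedge n)\vee(-n')-k\one_B$ with $\lambda=\pm r/y$. Let $k\to\infty$ and then $n'\to\infty$, by dominated convergence. Bound the remaining exponential on the right by $e^{r|S_t|/y}$, and let $n\to\infty$ on the left. We obtain
$$\exp\Big(t\lambda\int V\phi^2d\mu-t\,\EE(\phi)\Big)\le\E_\mu\Big[\frac{\phi^2(X_0)+\phi^2(X_t)}2\,e^{r|S_t|/y}\,;\,T_B\ge t\Big].$$
By time reversal and \eqref{khas}, the right hand side is at most $2e^r$. Taking logarithms gives \eqref{key2}.
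\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Write $A=A(t,R)$ and apply Proposition \ref{key} with $x=tR$. By \eqref{key2}, $tI_B(16aR)\ge(a-1)r-\log2$. So for every $r>0$,
$$\Theta(t,16aR)\le190\,e^rA+2e^{-(a-1)r}.$$
If $0<A<1$, the choice $e^{-ar}=A$ gives $\Theta(t,16aR)\le192A^{1-1/a}$. If $A=0$ let $r\to\infty$, and if $A=1$ let $r\to0$.
\end{proof}

To use the lower bound one need not examine all sets $B$. One test function is enough.

\begin{corollary}\label{test}
Assume $V\in\L^2(\mu)$. If $\phi$ is bounded, $\int\phi^2d\mu=1$ and $|\int V\phi^2d\mu|\ge64R$, then
$$200\,\sqrt{A(t,R)}\ \ge\ \min\left\{\Big(\frac{16R}{\|\phi\|_\infty^2\|V\|_2}\Big)^2,\ e^{-4t\EE(\phi)-1}\right\}.$$
\end{corollary}

\begin{proof}
Call $c$ the first term of the minimum. Since $64R\le\|\phi\|_\infty\|V\|_2$, we have $c\|\phi\|_\infty^2\le1/16$. Suppose $\Capa_t(B)\le c$ and let $\psi=\phi(1-\pi_B)$, which vanishes on $B$. Then $1/2\le\int\psi^2d\mu\le1$, and
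$$\Big|\int V(\phi^2-\psi^2)d\mu\Big|\le2\|\phi\|_\infty^2\|V\|_2\sqrt c=32R,\qquad t\,\EE(\psi)\le2t\,\EE(\phi)+2c\|\phi\|_\infty^2 .$$
Hence $tI_B(32R)\le4t\EE(\phi)+1$. So $\Theta(t,32R)$ is at least the stated minimum, and we apply Theorem \ref{main} with $a=2$.
\end{proof}

\section{\bf Moments.}\label{mom}

\subsection{\bf The upper bound.}
Here symmetry is not assumed. Let $h$ be a bounded random variable with $\inf h>0$. Define $f_s$ by $f_s(X_s)=\E_\mu[h\,|\,X_s]$. The map $s\mapsto f_s$ is weakly continuous in $\L^2(\mu)$, so we may set $f=\frac1t\int_0^tf_sds$. Then $\inf h\le f\le\sup h$ and, for $q\ge1$,
\begin{equation}\label{occ}
\E_\mu[hS_t]=t\int Vf\,d\mu,\qquad\int f^qd\mu\le\E_\mu h^q .
\end{equation}
For $1<q\le2$ let $\Ent_q(h)=(\E_\mu h^q-(\E_\mu h)^q)/(q-1)$. Its limit $\Ent_1(h)$ as $q\downarrow1$ is the usual entropy. The convexity properties used below are those behind the tensorization theorem of Lata{\l}a and Oleszkiewicz \cite{LO}.

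\begin{lemma}\label{energy}
For $1\le q\le2$, \ $t\,\EE(f^{q/2})\le2\Ent_q(h)$.
\end{lemma}

\begin{proof}
For $y,z>0$ let
$$\Delta(y,z)=q(y-z)^2\int_0^1(1-v)\,(z+v(y-z))^{q-2}\,dv,\qquad d(y,z)=(y^{q/2}-z^{q/2})^2.$$
For $q>1$, $\Delta(y,z)=(y^q-z^q-qz^{q-1}(y-z))/(q-1)$, and for $q=1$ it equals $y\log(y/z)-y+z$. We need three elementary facts.
\begin{itemize}
\item $\Delta$ is convex, because $(\xi,z)\mapsto\xi^2/z^{2-q}$ is convex.
\item $d\le\Delta$. For $q>1$ and $z=1$ this reads $qy\le(2-q)y^q+2(q-1)y^{q/2}$, which is the weighted arithmetic-geometric inequality. The general case follows by homogeneity and continuity in $q$.
\item $d$ is convex. With $\xi=(z/y)^{q/2}$, its Hessian has diagonal entries $qy^{q-2}(q-1+(1-\frac q2)\xi)$ and $qz^{q-2}(q-1+(1-\frac q2)/\xi)$, and off-diagonal entry $-\frac{q^2}2(yz)^{q/2-1}$. The determinant is non-negative since $\xi+1/\xi\ge2$.
\end{itemize}

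Fix $\delta>0$ and $s_0\in[0,\delta)$. Put $s_i=s_0+i\delta$,
$$h_i=\E_\mu[h\,|\,X_u,\ u\le s_i],\qquad k_i=\E_\mu[h\,|\,X_{s_i},X_{s_{i+1}}].$$
Since $(h_i)$ is a martingale, the sum $\sum_{i\ge0}\E_\mu\Delta(h_{i+1},h_i)$ telescopes and is at most $\Ent_q(h)$. Given $(X_{s_i},X_{s_{i+1}})$, the conditional expectation of $h_{i+1}$ is $k_i$. That of $h_i$ is $f_{s_i}(X_{s_i})$, by the Markov property. The first two facts and Jensen's inequality give
$$\sum_{i\ge0}\E_\mu\,d\big(k_i,f_{s_i}(X_{s_i})\big)\le\Ent_q(h).$$
The reversed martingale $\E_\mu[h\,|\,X_u,\ u\ge s_i]$ gives the same bound with $f_{s_{i+1}}(X_{s_{i+1}})$ in place of $f_{s_i}(X_{s_i})$. We combine the two by $d(y,z)\le2d(k,y)+2d(k,z)$, use stationarity, and integrate over $s_0$:
$$\int_0^t\E_\mu\,d\big(f_s(X_0),f_{s+\delta}(X_\delta)\big)\,ds\le4\delta\Ent_q(h).$$
Let $\tilde f=\frac1t\int_0^tf_{s+\delta}\,ds$. Convexity of $d$ gives $t\,\E_\mu\,d(f(X_0),\tilde f(X_\delta))\le4\delta\Ent_q(h)$. Now $\|\tilde f-f\|_\infty\le\delta\|h\|_\infty/t$, and both functions are at least $\inf h$. Hence $\|\tilde f^{q/2}-f^{q/2}\|_\infty=O(\delta)$ and
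$$\sqrt{2\delta\,\EE_\delta(f^{q/2})}\le\sqrt{4\delta\Ent_q(h)/t}+O(\delta).$$
This proves the lemma, since $\EE\le\limsup_{\delta\to0}\EE_\delta$.
\end{proof}

In the rest of this section $q=p/(p-1)$, so that $2-2/p=2/q$. We write $\|g\|_*^2=\int g^2d\mu+\frac tp\EE(g)$.

\begin{proof}[Proof of the upper bound in Theorem \ref{moments}]
The norm $\|S_t^+\|_p$ is the supremum of $\E_\mu[hS_t]$ over the $h$ as above with $\E_\mu h^q\le1$. For such an $h$ we have $\Ent_q(h)\le p$. By \eqref{occ} and Lemma \ref{energy}, $g=f^{q/2}$ satisfies
\begin{equation}\label{gbound}
\E_\mu[hS_t]=t\int Vg^{2/q}d\mu,\qquad\int g^2d\mu\le1,\qquad t\,\EE(g)\le2p .
\end{equation}
Thus $\|g\|_*^2\le3$ and $\|S_t^+\|_p\le3^{1/q}N_p(t)$. The same holds for $S_t^-$, and $2^{1/p}3^{1/q}\le3$.
\end{proof}

\subsection{\bf The lower bound.}
We apply Proposition \ref{key} at every dyadic level, and glue the resulting estimates with a quadratic partition of unity, as in the IMS localisation of Schr\"odinger operators.

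\begin{proof}[Proof of the lower bound in Theorem \ref{moments}]
Let $\|S_t\|_p<K<\infty$. For $k\in\Z$ let $B_k$ be the set given by Proposition \ref{key} for $r=p$ and $x=44\cdot2^kK$. Since $16(1+\frac12\log2)\le22$,
\begin{equation}\label{level}
t\,\Big|\int V\phi^2d\mu\Big|\le968\,K\,2^k\,\|\phi\|_*^2\qquad\text{for bounded }\phi\text{ vanishing on }B_k .
\end{equation}
Let $w=(\sum_k2^{kp}\pi_{B_k}^2)^{1/2}$, so that $w\ge2^{kp/2}$ on $B_k$. By the triangle inequality in $\ell^2$, Lemma \ref{cap} and \eqref{key1},
$$\|w\|_*^2\le\sum_k2^{kp}\Capa_t(B_k)\le190\,e^p\sum_k2^{kp}\,\P_\mu(|S_t|>44\cdot2^kK)\le190\cdot\frac43\Big(\frac e{44}\Big)^p\le1 .$$

Let $\chi(u)=\cos(\pi u/2)\one_{|u|<1}$. For $y>0$ put
$$\chi_k(y)=\chi\Big(\frac2p\log_2y-k+1\Big),\qquad\Phi_k(y)=y^{1/q}\chi_k(y),$$
and let $\Phi_k(0)=0$. Then $\sum_k\chi_k^2=1$, and $\chi_k(y)\ne0$ only if $y^{2/p}<2^k<4y^{2/p}$. Away from the break points, $\sum_k\chi_k\chi_k'=0$ and $\sum_k(y\chi_k'(y))^2=(\pi/(p\log2))^2$. Therefore
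$$\sum_k2^k\Phi_k(y)^2\le4y^2,\qquad\sum_k2^k\Phi_k'(y)^2\le4\Big(\frac1{q^2}+\frac{\pi^2}{p^2\log^22}\Big)\le25 .$$
So $y\mapsto(2^{k/2}\Phi_k(y))_k$ is $5$-Lipschitz from $[0,\infty)$ to $\ell^2$. By \eqref{contr}, $\sum_k2^k\|\Phi_k(G)\|_*^2\le25\|G\|_*^2$ for every $G\ge0$.

If $G\ge w$, then $\Phi_k(G)$ is bounded and vanishes on $B_k$. The series $\Psi_n=\sum_{k\le n}\Phi_k^2$ converges uniformly. Summing \eqref{level} we get
\begin{equation}\label{glue}
t\,\Big|\int V\,\Psi_n(G)\,d\mu\Big|\le24200\,K\,\|G\|_*^2\qquad\text{for }G\ge w .
\end{equation}

Now let $g\ge0$ be bounded with $\|g\|_*\le1$, and set $G=(g^{2/q}+w^{2/q})^{q/2}$. As $2/q\ge1$, we have $G\le g+w$ and $|G(y)-G(z)|\le|g(y)-g(z)|+|w(y)-w(z)|$. Hence $\|G\|_*\le2$. Applying \eqref{glue} to $G$ and to $w$ gives
$$t\,\Big|\int V\,\big(\Psi_n(G)-\Psi_n(w)\big)\,d\mu\Big|\le121000\,K .$$
We have $\Psi_n(y)=y^{2/q}\eta(\frac2p\log_2y-n)$, where $\eta$ is Lipschitz, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. So $\Psi_n(y)$ is a Lipschitz function of $y^{2/q}$, uniformly in $n$. Consequently $\Psi_n(G)-\Psi_n(w)$ is bounded by a constant times $g^{2/q}$, and it converges pointwise to $g^{2/q}$. Since $V\in\L^1(\mu)$, dominated convergence gives $t|\int Vg^{2/q}d\mu|\le121000\,K$.
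\end{proof}

\begin{remark}
Let $X$ be symmetric, and let $X'$ be any process with the same invariant measure such that $-\langle L'g,g\rangle_\mu\ge\EE(g)$ on $D(L')$. Then $\EE'\ge\EE$, by lower semi-continuity and \eqref{approx} below. Theorem \ref{moments} gives $\|S'_t\|_p\le3\cdot10^6\|S_t\|_p$ for all $V$, $t$ and $p\ge2$. In particular, adding an antisymmetric part to the generator increases none of these norms by more than a universal factor.
\end{remark}

\section{\bf Explicit bounds under functional inequalities.}\label{expl}

In this section symmetry is not assumed. We write $\phi^*$ for the non-increasing rearrangement of $|\phi|$ on $(0,1)$. The following hypothesis covers strong and weak inequalities at once. One can read $\tau(u)$ as the time needed to leave a set of measure $u$.

\begin{assumption}\label{H}
There is a measurable $\tau:(0,1/2]\to(0,\infty)$ such that, for all bounded $\phi\ge0$ with $\mu(\phi>0)\le1/2$,
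$$\int_0^{1/2}\frac{\phi^*(u)^2}{\tau(u)}\,du\le\EE(\phi).$$
\end{assumption}

The next lemma is a variant of the measure-capacity arguments of \cite{BCR1,BCR2}. In it, the functional inequalities are assumed on $D(L)$.

\begin{lemma}\label{ineq}
Assumption \ref{H} holds in each of the following cases.
\begin{enumerate}
\item Under the Poincar\'e inequality $\Var_\mu(g)\le C_P\EE(g)$, with $\tau=2C_P$.
\item If in addition $\int g^2F(g^2)d\mu\le\EE(g)$ whenever $\int g^2d\mu=1$, where $F$ is increasing and concave, $F(1)=0$ and $yF(y)\to0$ as $y\to0$. Then $\tau(u)=C_F/F(u^{-1/3})$, with
$$C_F=1+2C_P\Big(\kappa+\int_0^{1/2}u^{-1/3}F(u^{-1/3})\,du\Big),\qquad\kappa=-\inf_{y>0}yF(y).$$
\item Under the weak Poincar\'e inequality $\Var_\mu(g)\le\beta(s)\EE(g)+s\|g-\int gd\mu\|_\infty^2$ for all $s>0$, with $\beta$ positive and non-increasing. Then $\tau(u)=64\beta(u/4)$.
\end{enumerate}
\end{lemma}

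\begin{proof}
The three inequalities extend to all bounded $g$. Indeed $g_\lambda\in D(L)$, $g_\lambda\to g$ in $\L^2(\mu)$, the map $g\mapsto g_\lambda$ is a Markov operator preserving $\mu$, and
\begin{equation}\label{approx}
-\langle Lg_\lambda,g_\lambda\rangle_\mu=\lambda\langle g-g_\lambda,g_\lambda\rangle_\mu\le\lambda\langle g-g_\lambda,g\rangle_\mu .
\end{equation}

If $\mu(\phi>0)\le1/2$, then $\int\phi^2d\mu\le2\Var_\mu(\phi)$ by Cauchy--Schwarz. This gives (1).

For (2), note that $C_F<\infty$ since $F$ grows at most linearly. For $y\ge0$ and $j\ge1$ we have $yF(j)\le yF(y)+\kappa+jF(j)$, as one sees by separating $y\ge j$ and $y<j$. Assume $\int\phi^2d\mu=1$, take $y=\phi^*(u)^2$ and $j=u^{-1/3}$, and integrate over $(0,1/2)$. It remains to use $1\le2C_P\EE(\phi)$.

For (3), let $\phi_k=(\phi-2^k)^+\wedge2^k$ and $s_k=\mu(\phi\ge2^{k+1})$ for $k\in\Z$. Then $\Var_\mu(\phi_k)\ge4^ks_k/2$. When $s_k>0$, the choice $s=s_k/4$ gives $4^ks_k\le4\beta(s_k/4)\EE(\phi_k)$. On $(s_{k+1},s_k)$ we have $\phi^*\le2^{k+2}$. Hence, by \eqref{contr},
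$$\int_0^{1/2}\frac{\phi^*(u)^2}{\beta(u/4)}\,du\le\sum_{k\,:\,s_k>0}\frac{4^{k+2}s_k}{\beta(s_k/4)}\le64\sum_k\EE(\phi_k)\le64\,\EE(\phi).\qedhere$$
\end{proof}

Let $\sigma\in[0,\infty]$ be the best constant such that $2(\int Vgd\mu)^2\le\sigma^2\EE(g)$ for all bounded $g$. For a symmetric process and $V\in\L^2(\mu)$, $\sigma^2$ is the asymptotic variance \cite{KV}. Put
$$Q=(V^+)^*,\qquad M(v)=\sup_{v<u\le1/2}Q(u)\tau(u).$$

\begin{theorem}\label{explicit}
Under Assumption \ref{H}, for all $t,R>0$ and $0\le v<1/2$,
\begin{equation}\label{FN}
\P_\mu(S_t\ge tR)\le\max\left\{\exp\Big(-\frac{tR^2}{32\sigma^2+8M(v)R}\Big),\ \frac2R\int_0^vQ(u)\,du\right\}.
\end{equation}
For all $p\ge2$,
\begin{equation}\label{Ros}
\|S_t^+\|_p\le3\sigma\sqrt{pt}+4\left(t\int_0^{1/2}Q(u)^p\,\big(t\wedge p\tau(u)\big)^{p-1}du\right)^{1/p}.
\end{equation}
Moreover $\sigma^2\le4\int_0^{1/2}V^*(u)^2\tau(u)\,du$.
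\end{theorem}

\begin{proof}
For bounded $g$ with median $m$, let $\phi_\pm=(g-m)^\pm$. Assumption \ref{H} and \eqref{contr} give
\begin{equation}\label{pm}
\sum_\pm\int_0^{1/2}\frac{(\phi_\pm^*)^2}{\tau}\,du\le\EE(g).
\end{equation}
By the Hardy--Littlewood inequality, $|\int Vgd\mu|\le\sum_\pm\int_0^{1/2}V^*\phi_\pm^*\,du$. The bound on $\sigma$ follows by Cauchy--Schwarz.

Suppose now that $g\ge0$, $\int g^2d\mu\le1$ and $t\EE(g)\le2\ell$. Then $m\le\sqrt2$. For $1\le\rho\le2$ the function $y^{\rho}$ is convex and $|y^{\rho-1}-m^{\rho-1}|\le|y-m|^{\rho-1}$, so
$$0\le g^\rho-m^\rho-\rho m^{\rho-1}(g-m)\le|g-m|^\rho .$$
Since $\int Vd\mu=0$ and $\rho m^{\rho-1}\le2\sqrt2$, it follows that
\begin{equation}\label{taylor}
t\int Vg^\rho d\mu\le2\sqrt2\,\sigma\sqrt{\ell t}+t\sum_\pm\int_0^{1/2}Q\,(\phi_\pm^*)^\rho\,du .
\end{equation}

For \eqref{Ros}, take $g$ as in \eqref{gbound}, $\ell=p$ and $\rho=2/q$. Let $\omega=t\wedge p\tau$ and $a_\pm=\int_0^{1/2}(\phi^*_\pm)^2\,(t/\omega)\,du$. We have $t/\omega\le1+t/(p\tau)$ and $\sum_\pm\int\phi_\pm^2d\mu\le1+m^2/2\le2$. With \eqref{pm} this gives $a_++a_-\le4$. By H\"older's inequality the last term of \eqref{taylor} is at most $(t\int_0^{1/2}Q^p\omega^{p-1}du)^{1/p}(a_+^{1/q}+a_-^{1/q})$, and $a_+^{1/q}+a_-^{1/q}\le4$.

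For \eqref{FN}, let $\Gamma=\{S_t\ge tR\}$ and suppose $\P_\mu(\Gamma)=e^{-\ell}>0$. Take $h=(1-\varepsilon)e^\ell\one_\Gamma+\varepsilon$. Then $\E_\mu h=1$, $h\le e^\ell$, $\Ent_1(h)\le\ell$ and $\E_\mu[hS_t]\ge(1-\varepsilon)tR$. By Lemma \ref{energy} with $q=1$, we may apply \eqref{taylor} to $g=\sqrt f$ and $\rho=2$. On $(v,1/2)$ we use \eqref{pm}. On $(0,v)$ we use $(\phi_+^*)^2+(\phi_-^*)^2\le(\|g\|_\infty-m)^2+m^2\le e^\ell$. Letting $\varepsilon\to0$,
$$tR\le2\sqrt2\,\sigma\sqrt{\ell t}+2M(v)\ell+te^\ell\int_0^vQ\,du .$$
If the last term is at least $tR/2$, we get the second term of \eqref{FN}. Otherwise $tR/2\le2\sqrt2\sigma\sqrt{\ell t}+2M(v)\ell$. An inequality $y\le c_1\sqrt\ell+c_2\ell$ with $y>0$ implies $\ell\ge y^2/(c_1^2+2c_2y)$, and this gives the first term.
\end{proof}

\begin{remark}
1) Let $F$ be a positive multiple of $\log$ or of $F_\alpha(y)=\log^\alpha(1+y)-\log^\alpha2$, with $0<\alpha\le1$. If $\int F^{-1}(\lambda V^+)d\mu<\infty$, then $M(0)<\infty$. So $v=0$ gives back, up to constants, the Bernstein type bounds of \cite{CG,GGW}. Taking $v>0$ removes the integrability condition.

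2) We have not used the hypothesis $F(yz)\le F(y)+F(z)$ of \cite[Theorem 2.1]{CG}. When required for all $y,z>0$, it forces a concave $F$ with $F(1)=0$ to be a multiple of $\log$. Indeed for $u>0$ it gives $F(e^u)\le uF'(1+)$, $F(e^{-u})\le-uF'(1-)$ and $F(e^u)+F(e^{-u})\ge0$, whereas $F'(1+)\le F'(1-)$.

3) The bounds \eqref{FN} and \eqref{Ros} are close in form to the Fuk--Nagaev and Rosenthal inequalities of Rio \cite[Chapter 6]{Rio}, with $\tau$ in place of the inverse of the mixing rate. Unlike the latter, $\tau(u)$ may tend to $0$ with $u$. This is what gives the right exponent below.
\end{remark}

\begin{example}
Let $\mu(dy)=Z^{-1}e^{-|y|^b}dy$ on $\R$ with $0<b\le2$, and consider the symmetric diffusion with $\EE(g)=\int(g')^2d\mu$. Let $V=|y|^k-\int|y|^kd\mu$ with $k>\max(0,2b-2)$, and put $\gamma=b/(k+2-b)<1$. Fix $0<\varepsilon<1/2$. Then for large $t$, uniformly in $t^{\varepsilon-1/2}\le R\le1$,
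\begin{equation}\label{exa}
-\log A(t,R)\ \asymp\ \min\{tR^2,(tR)^\gamma\}.
\end{equation}
The right hand side is at least a power of $t$, so polynomial prefactors do not matter.

For the upper bound on $A$ we use known inequalities for $\mu$. If $b\ge1$ it satisfies a Poincar\'e inequality, and if $b>1$ a $cF_{2-2/b}$-Sobolev inequality \cite{BCR1}. If $b<1$ it satisfies a weak Poincar\'e inequality with $\beta(s)=C\log^{2/b-2}(2/s)$ for $s\le1$ \cite{BCR2}. By Lemma \ref{ineq} we may take $\tau(u)=C\log^{2/b-2}(1/u)$ in all cases. Also $V^*(u)\le C\log^{k/b}(1/u)$ for $u\le1/2$. Hence $\sigma<\infty$ and $M(e^{-\ell})\le C\ell^{1/\gamma-1}$. Apply \eqref{FN} to $\pm V$ with $v=\exp(-(tR)^\gamma)$.

For the lower bound on $A$ we use Corollary \ref{test} twice. First let $y_0^b=(tR)^\gamma$. The density of $\mu$ varies by a bounded factor on $[y_0,y_0+y_0^{1-b}]$. Let $\theta$ be the tent function on this interval, normalised in $\L^2(\mu)$. Then $\EE(\theta)\le Cy_0^{2b-2}$, $\log\|\theta\|_\infty\le Cy_0^b$ and $\int V\theta^2d\mu\ge y_0^k/2$. Take $\phi=(1-\eta+\eta\theta^2)^{1/2}$ with $\eta=128Ry_0^{-k}$. Then $t\EE(\phi)\le t\eta\EE(\theta)\le C(tR)^\gamma$, and so $-\log A\le C(tR)^\gamma$. Second, for $R$ below a small constant, take $\phi=(1+64R\psi)^{1/2}$, where $\psi$ is a fixed smooth compactly supported function with $\int\psi d\mu=0$ and $\int V\psi d\mu=1$. This gives $-\log A\le CtR^2$. For larger $R$ the first bound suffices, and \eqref{exa} is proved.

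For the Ornstein--Uhlenbeck process and $k=4$, the speed at fixed $R$ is thus $t^{1/2}$. The mixing bound of \cite{MPR} gives $t^{1/3}$. The speed $t^{1/2}$ was known in the limit $t\to\infty$ from an analysis of excursions \cite{BBLZ,Fer}, which also identifies the constant. Our upper bound uses only $\tau$ and $V^*$, so it holds in any dimension and without symmetry whenever these two functions have the same behaviour.
\end{example}

\section{\bf About the exponent, the symmetry and the initial measure.}\label{sharp}

The exponent in \eqref{eqmain} is $1+1/(a-1)$. The order of its excess over $1$, as $a\to\infty$, is optimal.

\begin{example}
Let $E=\{0,1\}$, $\mu(\{1\})=e^{-t}$ and $V=\one_{\{1\}}-e^{-t}$, with $t$ large. The process is resampled from $\mu$ at rate $1$, so $\EE=\Var_\mu$. Every non-empty $B$ has $\Capa_t(B)\ge e^{-t}$, and $I_\emptyset(1/2)\le1$. Hence $\Theta(t,1/2)\ge e^{-t}$. Let $R=1/(32a)$. The event $|S_t|\ge tR$ requires either two samples equal to $1$, or one such sample held for a time at least $tR$. So $A(t,R)\le2(1+t)^2e^{-t(1+R)}$. Whatever constant replaces $200$, the exponent in \eqref{eqmain} must be at least $1+1/(32a)$.
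\end{example}

One might still hope to reach the exponent $1$, as in \cite{HMS}, with a quantity other than $\Theta$. Consider two symmetric processes with the same $\mu$ and with $\EE\le\EE'\le2\EE$. Then $\Theta'\le2\Theta$, and Theorem \ref{main} gives
$$A'(t,16aR)\le400\,e\,A(t,R)^{1-1/a}.$$
A two-sided estimate with exponent $1$, by any quantity with this kind of stability, would give $A'(t,CR)\le CA(t,R)$ with a universal $C$. This is false.

\begin{proposition}
For every $C>0$ there exist two symmetric diffusions with the same $\mu$ and with $\EE\le\EE'\le2\EE$, a bounded centred $V$, and $t,R>0$, such that $A'(t,CR)>CA(t,R)$.
\end{proposition}

\begin{proof}
Let $n$ be a large integer, $E=[4,n]$, $\mu(dz)=Z^{-1}e^zdz$ and $t=4n$. For smooth $\kappa$ with values in $[1,2]$, the form $\int\kappa(g')^2d\mu$ defines a reflected diffusion with generator $L_\kappa g=(\kappa g')'+\kappa g'$. Put
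$$H(z)=\frac{\sin\pi z}z,\qquad V=H'+H,\qquad u_\kappa(z)=\int_4^z\frac{H(w)}{\kappa(w)}\,dw .$$
Since $H$ vanishes at both ends, $u_\kappa\in D(L_\kappa)$ and $V=L_\kappa u_\kappa$. So $V$ is centred and
$$S_s=u_\kappa(X_s)-u_\kappa(X_0)-M_s,$$
where $M$ is a martingale with $d\langle M\rangle_s\le2X_s^{-2}ds$. We take $\kappa=1$ for $\EE$, and $\kappa(z)=4/(3+\sin\pi z)$ for $\EE'$. In the first case $u_\kappa$ is bounded uniformly in $n$. In the second case $u_\kappa(z)=\frac18\log z+O(1)$.

\emph{The process with form $\EE'$.} Let $T$ be the hitting time of $n$. Starting from $y$, the expected occupation density at $z$ before $T$ is $e^z\int_{y\vee z}^ne^{-w}\kappa(w)^{-1}dw\le1$. Hence $\E_yT\le n$ and $\E_yM_T^2\le1/2$. So with probability at least $1/2$ we have $T\le t$ and $|M_T|\le2$. If $y\le\sqrt n$, this implies $S_T>\frac1{20}\log n$. By Proposition \ref{max},
\begin{equation}\label{big}
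A'\Big(t,\frac{\log n}{160\,t}\Big)\ge\frac1{60}\,\mu([4,\sqrt n])\ge c\,e^{\sqrt n-n}.
\end{equation}

\emph{The process with form $\EE$.} Here $dX_s=\sqrt2\,dW_s+ds$ with reflection, where $W$ is a Brownian motion, and $dM_s=\sqrt2H(X_s)dW_s$. Start from $y$ and let $U$ be the first time at which $X<y-1$. The function $\psi(z)=y^2(1/z+z/n^2)$ satisfies
$$\psi'(n)=0,\qquad-\frac{y^2}{z^2}\le\psi'\le0,\qquad\psi''+\psi'\le-\frac{y^2}{2z^2}+\frac{y^2}{n^2}.$$
Consider $Y_s=\pm yM_s+\psi(X_s)-\psi(y)-sy^2/n^2$ up to time $U$. Its drift is at most $-y^2/(2X_s^2)$, its reflection term is non-increasing, and $d\langle Y\rangle_s\le18y^2X_s^{-2}ds$. Therefore $\exp(Y_{s\wedge U}/18)$ is a supermartingale. For $s\le t$ we have $Y_s\ge\pm yM_s-6y$. With $x_0=24+2\sup_n\|u_1\|_\infty$, the maximal inequality for supermartingales gives
$$\P_y\Big(\sup_{s\le t\wedge U}|S_s|>x_0\Big)\le2e^{-y}.$$
The integral of this bound against $\mu(dy)$ is $O(ne^{-n})$.

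Divide $[0,t]$ into $4n^3$ intervals of length $n^{-2}$. Outside an event of probability $O(n^3e^{-cn^2})$, the oscillation of $X$ on each of them is at most $1$. There is then a grid time $s$ such that $X\ge X_s-1$ on the whole of $[0,t]$. If moreover $|S_t|>2x_0$, then $|S_t-S_s|>x_0$ or $|S_s|>x_0$. Apply the previous bound forward and backward from $s$, and sum over the grid times. This gives $A(t,3x_0/t)=O(n^4e^{-n})$. Comparison with \eqref{big} proves the claim for $R=3x_0/t$ and $n$ large.
\end{proof}

\begin{remark}
1) The lower bounds need symmetry. For the uniform rotation of the circle, $\EE$ vanishes on smooth functions, while $S_t=0$ whenever $t$ is a period. Gains which come from the antisymmetric part of $L$, as in \cite{HL,Zhu}, are not seen by our bounds.

2) Let $\nu\ll\mu$ and $1<r\le\infty$. By H\"older's inequality,
$$\Big(\operatorname*{ess\,inf}\frac{d\nu}{d\mu}\Big)A(t,R)\le\P_\nu(|S_t|\ge tR)\le\Big\|\frac{d\nu}{d\mu}\Big\|_{\L^r(\mu)}A(t,R)^{1-1/r},$$
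so our estimates pass to such initial measures. We do not obtain a two-sided bound for a fixed starting point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} R. Adamczak. A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} 13 (2008).

\bibitem{AST} C. Aeckerle-Willems, C. Strauch and L. Trottner. Concentration analysis of multivariate elliptic diffusion processes. arXiv:2206.03329.

\bibitem{BCR2} F. Barthe, P. Cattiaux and C. Roberto. Concentration for independent random variables with heavy tails. \emph{Appl. Math. Res. Express} (2005).

\bibitem{BCR1} F. Barthe, P. Cattiaux and C. Roberto. Interpolated inequalities between exponential and Gaussian, Orlicz hypercontractivity and isoperimetry. \emph{Rev. Mat. Iberoam.} 22 (2006).

\bibitem{BBLZ} M. Bazhba, J. Blanchet, R. J. A. Laeven and B. Zwart. Large deviations asymptotics for unbounded additive functionals of diffusion processes. arXiv:2202.10799.

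\bibitem{CG} P. Cattiaux and A. Guillin. Deviation bounds for additive functionals of Markov processes. \emph{ESAIM Probab. Stat.} 12 (2008). Numbering as in arXiv:math/0603021.

\bibitem{DMNS} A. Durmus, E. Moulines, A. Naumov and S. Samsonov. Probability and moment inequalities for additive functionals of geometrically ergodic Markov chains. arXiv:2109.00331.

\bibitem{Fer} G. Ferr\'e. Heavy tailed large deviations for time averages of diffusions: the Ornstein--Uhlenbeck case. arXiv:2402.16992.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet forms and symmetric Markov processes}. De Gruyter, 2nd ed., 2011.

\bibitem{GGW} F. Gao, A. Guillin and L. Wu. Bernstein type's concentration inequalities for symmetric Markov processes. \emph{Theory Probab. Appl.} 58 (2014). arXiv:1002.2163.

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu and N. Yao. Transportation-information inequalities for Markov processes. \emph{Probab. Theory Related Fields} 144 (2009).

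\bibitem{HMS} P. Hitczenko and S. Montgomery-Smith. Measuring the magnitude of sums of independent random variables. \emph{Ann. Probab.} 29 (2001).

\bibitem{HL} D. Huang and X. Li. Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof. arXiv:2408.04930.

\bibitem{Kh} R. Z. Khasminskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959).

\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986).

\bibitem{Lat} R. Lata{\l}a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.} 25 (1997).

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz. Between Sobolev and Poincar\'e. In \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 1745, Springer, 2000.

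\bibitem{Lez} P. Lezaud. Chernoff and Berry--Ess\'een inequalities for Markov processes. \emph{ESAIM Probab. Stat.} 5 (2001).

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

\bibitem{MPR} F. Merlev\`ede, M. Peligrad and E. Rio. A Bernstein type inequality and moderate deviations for weakly dependent sequences. \emph{Probab. Theory Related Fields} 151 (2011).

\bibitem{MS} S. Montgomery-Smith. Comparison of sums of independent identically distributed random vectors. \emph{Probab. Math. Statist.} 14 (1993).

\bibitem{NRR} A. Naor, S. Rao and O. Regev. Concentration of Markov chains with bounded moments. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).

\bibitem{Rio} E. Rio. \emph{Asymptotic theory of weakly dependent random processes}. Springer, 2017.

\bibitem{Wu} L. Wu. A deviation inequality for non-reversible Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).

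\bibitem{Zhu} J.-X. Zhu. Bernstein-type inequalities for Markov processes via resolvent estimates. arXiv:2611.21444.

\end{thebibliography}

\end{document}
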